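\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{exa*}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\et}{\text{\'et}}

\title{Degree $4$ cohomological invariants of the adjoint group of type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Chow group of codimension $3$ cycles on the classifying space of the split adjoint group of type $E_6$ vanishes at the prime $3$. From this we compute all degree $4$ cohomological invariants of this group, over any field of characteristic zero. In particular, no invariant of degree $4$ detects its nontoral subgroup $(\Z/3)^4$, so that a question of Reichstein and Youssin has a negative answer for this group.
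\end{abstract}

\section{Introduction}

Let $F$ be a field of characteristic zero and $G$ a linear algebraic group over $F$. A cohomological invariant of $G$ of degree $d$ with coefficients in a Galois module $C$ assigns to each $G$-torsor over a field $K\supset F$ a class in $H^d(K,C)$, compatibly with field extensions \cite{GMS}. We write $\Inv^d(G,C)_{norm}$ for the group of those invariants that vanish on the trivial torsor.

For semisimple groups, the invariants of degree $2$ come from Tits algebras \cite{BM}. Those of degree $3$ were determined by Rost for simply connected groups \cite{GMS} and by Merkurjev for arbitrary split semisimple groups \cite{Me}. Much less is known in higher degree. Reichstein and Youssin \cite{RY} proved that an elementary abelian subgroup of rank $n$ with finite centralizer forces the essential dimension of $G$ to be at least $n$. They asked whether the lower bounds obtained in this way are explained by cohomological invariants of degree $n$.

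In type $E_6$ the relevant subgroups are copies of $(\Z/3)^4$. For the simply connected group, Garibaldi \cite[\S 11]{Ga09} determined all invariants modulo $3$, and one of his two generators has degree $4$. The adjoint group also contains a subgroup $(\Z/3)^4$ with finite centralizer \cite{DV}. Garibaldi's argument uses the $27$-dimensional representation, on which the adjoint group does not act. As far as we know, the invariants modulo $3$ of the adjoint group had been determined only in degrees at most $3$. We settle the case of degree $4$.

Let $G$ be the split adjoint group of type $E_6$. It has two known invariants: the Tits class $t$, with values in $H^2(-,\mu_3)$, and an invariant $r$ of degree $3$ and order $2$, which extends three times the Rost invariant \cite{Me}.

\begin{thm*}
Let $G$ be the split adjoint group of type $E_6$ over a field $F$ of characteristic zero. Then $\CH^3(BG)\otimes\Z_{(3)}=0$, and the map
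\[
K_2(F)/3\ \oplus\ F^*/F^{*2}\longrightarrow \Inv^4(G,\Q/\Z(3))_{norm},\qquad (a,b)\longmapsto a\cup t+b\cup r,
\]
is an isomorphism. In particular, if $F$ is algebraically closed, every invariant $H^1(-,G)\to H^4(-,\Z/3)$ is zero.
\end{thm*}

We also obtain the $3$-primary invariants of degree $4$ of all twisted forms of $G$, inner or outer. Invariants of degree $5$ and higher are not treated here.

The proof goes through the \'etale motivic cohomology of $BG$. This method was developed in weight $2$ by Blinstein and Merkurjev \cite{BM}, and applied in weight $3$ to tori by Demarche and Long \cite{DL}. In weight $3$ the topology of $BG$ is not enough, because homologically trivial cycles of codimension $3$ also produce invariants. The main step is to exclude such cycles. Like Vezzosi \cite{Ve} and Vistoli \cite{Vi} in their work on $\mathrm{PGL}_p$, we restrict to the normalizer of a maximal torus and use transfers. There the $27$-dimensional representation is induced from a character. We express the third Chern classes that we need as transfers from a Levi subgroup of type $D_5$, and show that two relations kill all of them.

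\section{Preliminaries}

This section fixes the notation and states the known results that we use. Throughout, $F$ has characteristic zero, and $\Ch^i(-):=\CH^i(-)\otimes\Z_{(3)}$.

\subsection{Groups of type $E_6$}\label{ss:groups}

Let $G$ be split adjoint of type $E_6$, with Lie algebra $\g$ and simply connected cover $\widetilde G$. The Tits class $t$ is the boundary map of the sequence
\[
1\longrightarrow\mu_3\longrightarrow\widetilde G\longrightarrow G\longrightarrow 1 .
\]
Let $T\subset G$ be a split maximal torus, $N$ its normalizer and $W$ the Weyl group. The character group $\widehat T$ is the root lattice. It has index $3$ in the weight lattice $P$.

Let $V$ be a $27$-dimensional fundamental representation of $\widetilde G$, with highest weight $\omega$. The representation ring of $\widetilde G$ is the polynomial ring
\[
R(\widetilde G)=\Z[V,\ V^\vee,\ \Lambda^2V,\ \Lambda^2V^\vee,\ \Lambda^3V,\ \g],
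\]
and $\Lambda^3V$ and $\g$ are self-dual. This ring is graded by the central character. We call the degree of a homogeneous element its \emph{class}, and identify $P/\widehat T$ with $\Z/3$ so that $V$ has class $1$. The subring of elements of class $0$ is $R(G)$.

Let $L\subset G$ be the standard Levi subgroup of type $D_5$ that stabilizes the highest weight line of $V$. The preimage of $L$ in $\widetilde G$ acts on this line by a character $e^\omega$, and $\ell:=3\omega$ is a character of $L$. The weights of $V$ form a single $W$-orbit, so $N':=N\cap L$ has index $27$ in $N$. The restriction of $V$ to the preimage of $N$ is induced from the character $e^\omega$ of the preimage of $N'$. If $x\in R(\widetilde G)$ has class $-1$, then $e^\omega x$ lies in $R(L)$, and the projection formula gives
\begin{equation}\label{eq:ind}
(V\cdot x)|_N=\mathrm{Ind}_{N'}^{N}(e^\omega x).
\end{equation}

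For a virtual representation $x$ with character $\sum m_\lambda e^\lambda$, let $n(x)=\sum m_\lambda$ be its rank, and put
\[
\ch_i(x)=\frac1{i!}\sum m_\lambda\lambda^i\in S^i(P)\otimes\Q .
\]
Let $q$ be the $W$-invariant quadratic form with value $1$ on the coroots. Its value on a minuscule coweight is $2/3$. The degrees of $W$ are $2,5,6,8,9,12$. Hence for $x\in R(\widetilde G)$ we have
\begin{equation}\label{eq:ch}
\ch_1(x)=\ch_3(x)=0,\qquad \ch_2(x)=d(x)\,q,
\end{equation}
where the integer $d(x)$ is the Dynkin index. It satisfies $d(xy)=n(x)d(y)+n(y)d(x)$. We have $d(V)=d(V^\vee)=6$ and $d(\g)=24$.

\subsection{Classifying spaces and Chern classes}

Choose, over $\Q$, a representation of $G$ and an open subset $U$ whose complement has codimension at least $5$, such that $U$ is a $G$-torsor over a smooth quasi-projective variety. We extend scalars to $F$. For each of the groups $H=G,N,N',L,T$ we write $BH$ for the smooth quasi-projective variety $U/H$. Its Chow groups in codimension at most $3$ do not depend on the choice of $U$, and $\CH^1(BH)$ is the character group of $H$. The map $R(H)\to K_0(BH)$ is surjective, by homotopy invariance and localization in equivariant $K$-theory \cite{Th}.

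\begin{lem}\label{lem:inj}
The restriction maps $\Ch^3(BG)\to\Ch^3(BN)$ and $\Ch^3(BL)\to S^3(\widehat T)\otimes\Q$ are injective.
\end{lem}

\begin{proof}
In characteristic zero, the Chow ring of the classifying space of a reductive group injects into that of the normalizer of a maximal torus, by the Becker--Gottlieb transfer \cite[\S 2.5]{To14}; see also \cite[Theorem 2.1]{Ve}. The kernel of $\CH^3(BL)\to\CH^3(BT)=S^3(\widehat T)$ is killed by the torsion index of $L$ \cite[\S 1]{To05}. This index is a power of $2$, since the derived group of $L$ has type $D_5$.
\end{proof}

For a smooth quasi-projective variety $Y$, let $F^iK_0(Y)$ be the filtration by codimension of support. We recall the following consequences of the Riemann--Roch theorem.

\begin{lem}\label{lem:RR}
Let $Y$ be a smooth connected quasi-projective variety.
\begin{enumerate}
\item The subgroup $F^3K_0(Y)$ consists of the elements of rank $0$ with $c_1=c_2=0$. The class $c_3$ is additive on $F^3K_0(Y)$ and vanishes on $F^4K_0(Y)$. For a subvariety $Z$ of codimension $3$, we have $c_3([\mathcal O_Z])=2[Z]$.
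\item If $f:Y'\to Y$ is finite \'etale, then $f_*$ preserves the filtration, and on the graded groups it is compatible with the push-forward of cycles. It commutes with duality. After inverting $2$, it commutes with the Adams operation $\psi^2$.
\end{enumerate}
\end{lem}

\begin{proof}
See \cite[Examples 15.1.5 and 15.3.6]{Fu}. Compatibility with duality comes from the trace form. The last assertion is the Adams--Riemann--Roch theorem \cite[V, \S 7]{FL} for a morphism whose relative tangent bundle is zero.
\end{proof}

By the splitting principle, $c_i(x^\vee)=(-1)^ic_i(x)$ and $c_i(\psi^2x)=2^ic_i(x)$. If $\Ch^1(Y)=0$, the Whitney formula shows that $c_3:K_0(Y)\to\Ch^3(Y)$ is additive. This applies to $BG$. It also applies to $BN$, because a character of $N$ is trivial on $T$ and the abelianization of $W$ is $\Z/2$. Finally, for $x,y\in R(G)$,
\begin{equation}\label{eq:leibniz}
c_3(xy)=n(x)\,c_3(y)+n(y)\,c_3(x).
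\end{equation}
Indeed, all representations of $G$ have trivial determinant, so it suffices to check this for the standard representations of $\mathrm{SL}_a\times\mathrm{SL}_b$. There the Chow ring is torsion free and $c_3=2\,\ch_3$.

\subsection{Cohomological invariants and motivic cohomology}

Let $x_0\in BG(F)$ be the image of a point of $U(F)$. For a contravariant functor $H$, we write $\bar H(BG)$ for the kernel of restriction to $x_0$. Let $\mathcal H^4(\Q/\Z(3))$ be the Zariski sheaf attached to \'etale cohomology in degree $4$.

\begin{lem}[Rost, Totaro; see {\cite[Part 1, Appendix C]{GMS}} and {\cite[\S 3]{BM}}]\label{lem:inv}
Evaluation at the generic fiber of $U\to BG$ gives an isomorphism
\[
\Inv^4(G,\Q/\Z(3))_{norm}\simeq\bar H^0(BG,\mathcal H^4(\Q/\Z(3))).
\]
\end{lem}

This group has finite exponent: by restriction and corestriction, it is killed by the degree of any finite extension that splits the generic fiber.

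We use the norm residue theorem \cite{Vo} freely. It implies that $H^4(K,\mu_p^{\otimes3})$ is the $p$-torsion subgroup of $H^4(K,\Q/\Z(3))=H^5_{\et}(K,\Z(3))$ for every field $K\supset F$ and every prime $p$. It also gives the following sequence.

\begin{lem}[{\cite[\S 2]{Ka}}; see also {\cite[\S 3.2]{DL}}]\label{lem:kahn}
For a smooth variety $X$ over $F$ there is a natural exact sequence
\[
H^5_{\et}(X,\Z(3))\longrightarrow H^0(X,\mathcal H^4(\Q/\Z(3)))\longrightarrow\CH^3(X),
\]
in which the first map is restriction to the generic point.
\end{lem}

\section{Main results}

\subsection{Cycles of codimension $3$ on the classifying space}

In general, Chern classes do not commute with push-forward along a finite \'etale map. The correction terms were described by Fulton and MacPherson \cite{FM}. We need only a case in which they disappear.

\begin{lem}\label{lem:odd}
Let $f:Y'\to Y$ be a finite \'etale morphism of smooth connected quasi-projective varieties, with $\Ch^1(Y)=0$. Let $y\in K_0(Y')$ satisfy $y^\vee=-y$ and $c_1(y)=0$. Then $c_3(f_*y)=f_*c_3(y)$ in $\Ch^3(Y)$.
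\end{lem}

\begin{proof}
The element $y$ has rank $0$. Since $c_1(y)=0$, we have $c_2(y)=c_2(y^\vee)=c_2(-y)=-c_2(y)$, and so $c_2(2y)=0$. By Lemma \ref{lem:RR}, the element $2y$ lies in $F^3K_0(Y')$. Let $z$ be a cycle of codimension $3$ that represents it modulo $F^4$. Then $f_*z$ represents $f_*(2y)$, and
\[
2c_3(f_*y)=c_3(f_*(2y))=2f_*[z]=f_*c_3(2y)=2f_*c_3(y).\qedhere
\]
\end{proof}

From now on, $f:BN'\to BN$ is the natural \'etale map of degree $27$. On representations, $f_*$ is induction. Define
\[
\mathrm{tr}:\Ch^i(BL)\longrightarrow\Ch^i(BN')\xrightarrow{\ f_*\ }\Ch^i(BN).
\]
By Lemma \ref{lem:inj}, we may regard $\Ch^3(BL)$ as a subgroup of $S^3(\widehat T)\otimes\Q$.

\begin{prop}\label{prop:formula}
Let $x\in R(\widetilde G)$ have class $-1$ and rank divisible by $9$. Then $\ch_3(e^\omega x)$ lies in $\Ch^3(BL)$, and
\[
c_3(V\cdot x)|_{BN}=2\,\mathrm{tr}\bigl(\ch_3(e^\omega x)\bigr)\quad\text{in }\Ch^3(BN).
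\]
\end{prop}

\begin{proof}
For an element of $R(L)$ with trivial determinant, Newton's formula gives $c_3=2\,\ch_3$ in $S^3(\widehat T)\otimes\Q$.

Put $a=e^{\ell}-e^{-\ell}\in R(L)$. Then $a^\vee=-a$, $c_1(a)=2\ell$ and $\ch_3(a)=\ell^3/3$. The element $b=\psi^2a-2a$ satisfies $b^\vee=-b$ and $c_1(b)=0$. Moreover $c_3(b)=2(8-2)\ell^3/3=4\ell^3$. By Lemmas \ref{lem:odd} and \ref{lem:RR},
\[
4\,\mathrm{tr}(\ell^3)=c_3(f_*b)=c_3(\psi^2f_*a)-2c_3(f_*a)=6\,c_3(f_*a).
\]
Therefore
\begin{equation}\label{eq:line}
3\,c_3(f_*a)=2\,\mathrm{tr}(\ell^3).
\end{equation}

Now write $n(x)=9k$ and $y=e^\omega x$. By \eqref{eq:ch}, we have $c_1(y)=9k\omega=3k\ell$. Hence $y'=y-y^\vee-3ka$ satisfies the hypotheses of Lemma \ref{lem:odd}, and
\[
c_3(y')=2\,\ch_3(y')=4\,\ch_3(y)-2k\,\ell^3 .
\]
This shows that $\ch_3(y)\in\Ch^3(BL)$. Using Lemma \ref{lem:odd} and \eqref{eq:line}, we obtain
\begin{align*}
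2\,c_3(f_*y)=c_3\bigl(f_*(y-y^\vee)\bigr)&=c_3(f_*y')+3k\,c_3(f_*a)\\
&=\mathrm{tr}\bigl(4\,\ch_3(y)-2k\ell^3\bigr)+2k\,\mathrm{tr}(\ell^3)=4\,\mathrm{tr}\bigl(\ch_3(y)\bigr).
\end{align*}
Since $f_*y=(V\cdot x)|_N$ by \eqref{eq:ind}, the proposition follows.
\end{proof}

\begin{cor}\label{cor:vanish}
Let $x\in R(\widetilde G)$ have class $-1$, and assume that
\begin{equation}\label{eq:cong}
n(x)\equiv0\pmod{27},\qquad d(x)\equiv\tfrac29\,n(x)\pmod 9 .
\end{equation}
Then $c_3(V\cdot x)=0$ in $\Ch^3(BG)$.
\end{cor}

\begin{proof}
By \eqref{eq:ch}, we have $\ch_3(e^\omega x)=\frac16n(x)\,\omega^3+d(x)\,\omega q$. Consider the following two elements of $\Ch^3(BL)$:
\[
u_1=\ch_3(e^\omega V^\vee)=\tfrac92\,\omega^3+6\,\omega q,\qquad u_2=\ell\cdot c_2(\g)=-72\,\omega q .
\]
The representation $V\otimes V^\vee$ is self-dual, so its third Chern class is killed by $2$. Proposition \ref{prop:formula} then gives $\mathrm{tr}(u_1)=0$. By the projection formula, $\mathrm{tr}(u_2)=\mathrm{tr}(\ell)\cdot c_2(\g)$, and this is zero because $\Ch^1(BN)=0$. Now
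\[
\ch_3(e^\omega x)=\frac{n(x)}{27}\,u_1-\frac{d(x)-\frac29n(x)}{72}\,u_2 ,
\]
and both coefficients lie in $\Z_{(3)}$ by \eqref{eq:cong}. Thus $c_3(V\cdot x)$ vanishes on $BN$ by Proposition \ref{prop:formula}. It vanishes on $BG$ by Lemma \ref{lem:inj}.
\end{proof}

\begin{thm}\label{thm:chow}
We have $\CH^3(BG)\otimes\Z_{(3)}=0$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:RR} and the surjectivity of $R(G)\to K_0(BG)$, the $\Z_{(3)}$-module $\Ch^3(BG)$ is generated by the image of the additive map $c_3:R(G)\to\Ch^3(BG)$. We show that this map is zero.

Put $A=\psi^2V=V^2-2\Lambda^2V$. It has class $-1$, rank $27$ and Dynkin index $24$. The ring $R(\widetilde G)[1/2]$ is generated by the homogeneous elements $V,V^\vee,A,A^\vee,\Lambda^3V,\g$. It therefore suffices to prove that $c_3(m)=0$ for each monomial $m$ of class $0$ in these six elements. Below, $z$ denotes a monomial in $\Lambda^3V$ and $\g$. Such a $z$ has class $0$ and is self-dual, so $c_3(z)=0$.

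Suppose first that $m=V\cdot x$. The monomial $x$ has class $-1$, so it has at least one factor among $V,V^\vee,A,A^\vee$. If it has at least two such factors, counted with multiplicity, then $27^2$ divides $n(x)$ and $27$ divides $d(x)$. So \eqref{eq:cong} holds. If it has exactly one, then $x=zx'$ with $x'=V^\vee$ or $x'=A$. In that case $n(x)=27\,n(z)$ and
\[
d(x)-\tfrac29n(x)=n(z)\bigl(d(x')-6\bigr)+27\,d(z),
\]
where $d(x')-6$ is $0$ or $18$. So \eqref{eq:cong} holds again. Corollary \ref{cor:vanish} gives $c_3(m)=0$.

If $V^\vee$ divides $m$, we apply the previous case to $m^\vee$.

The remaining monomials have the form $m=z\cdot\psi^2(m')$, where $m'=V^i(V^\vee)^j$ with $i\equiv j\pmod3$. We have just shown that $c_3(m')=0$. Hence $c_3(\psi^2m')=0$, and \eqref{eq:leibniz} gives $c_3(m)=0$.
\end{proof}

\subsection{\'Etale motivic cohomology of the classifying space}

We write $t\in H^2_{\et}(BG,\mu_3)$ for the Tits class of the torsor $U\to BG$, and $\tilde t$ for its image in $H^2_{\et}(BG,\mathbb G_m)=H^3_{\et}(BG,\Z(1))$. Let $c\in H^4_{\et}(BG,\mu_3^{\otimes2})$ be the cycle class of $c_2(\g)$. Let $\beta$ be the Bockstein of the sequences $0\to\mu_3^{\otimes j}\to\mu_9^{\otimes j}\to\mu_3^{\otimes j}\to0$. It is a graded derivation, and it kills reductions of integral classes. The reduction of $\tilde t$ modulo $3$ is $\beta t$.

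\begin{lem}\label{lem:top}
Over an algebraic closure of $F$, the classes $1,\ t,\ \beta t,\ c$ form a basis of $\bigoplus_{i\le5}H^i_{\et}(BG,\Z/3)$.
\end{lem}

\begin{proof}
By the comparison theorem, we may compute with the topological classifying space of $G(\mathbb C)$. We use the fibration $B\widetilde G\to BG\to K(\Z/3,2)$.

We have $\pi_3(\widetilde G)=\Z$, and $\pi_i(\widetilde G)=0$ for all other $i\le8$ \cite{BS}. So in degrees $1$ to $6$, the only nonzero integral cohomology group of the fiber is $H^4=\Z q$. In the same range, the nonzero integral cohomology groups of the base are $H^3=\Z/3$ and $H^5=\Z/3$. The Serre spectral sequence gives $H^i(BG,\Z)=0$ for $i=1,2,6$, $H^3(BG,\Z)=\Z/3$, and an exact sequence
\[
0\longrightarrow H^4(BG,\Z)\longrightarrow\Z q\longrightarrow\Z/3\longrightarrow H^5(BG,\Z)\longrightarrow0 .
\]
The form $q$ takes the value $2/3$ on a cocharacter of $T$, so it does not come from $H^4(BG,\Z)$. Hence $H^4(BG,\Z)=\Z\cdot3q$ and $H^5(BG,\Z)=0$.

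The class $t$ is the pull-back of a generator of $H^2(K(\Z/3,2),\Z/3)$, and $c_2(\g)=-8\cdot 3q$. The lemma now follows from the universal coefficient theorem.
\end{proof}

\begin{prop}\label{prop:etale}
Let $M=\bar H^5_{\et}(BG,\Z(3))$. Then
\[
M=K_2(F)\cdot\tilde t\ +\ F^*\cdot c_2(\g)\ +\ 3M .
\]
\end{prop}

\begin{proof}
Consider the Hochschild--Serre spectral sequence
\[
E_2^{i,j}=H^i\bigl(F,H^j_{\et}(BG_{\bar F},\mu_3^{\otimes3})\bigr)\Longrightarrow H^{i+j}_{\et}(BG,\mu_3^{\otimes3}).
\]
The classes of Lemma \ref{lem:top} are defined over $F$. By multiplicativity, all differentials that start in a row $j\le5$ vanish. The classes $t,\beta t,c$ restrict to zero at $x_0$, so
\begin{equation}\label{eq:LH}
\bar H^5_{\et}(BG,\mu_3^{\otimes3})=H^3(F,\mu_3^{\otimes2})\cdot t\ \oplus\ H^2(F,\mu_3^{\otimes2})\cdot\beta t\ \oplus\ H^1(F,\mu_3)\cdot c .
\end{equation}
Moreover, no nonzero differential arrives in total degree $6$. Hence the map
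\begin{equation}\label{eq:six}
H^4(F,\mu_3^{\otimes2})\oplus H^3(F,\mu_3^{\otimes2})\longrightarrow H^6_{\et}(BG,\mu_3^{\otimes3}),\qquad(v,w)\longmapsto v\cdot t+w\cdot\beta t,
\end{equation}
is injective.

Reduction modulo $3$ embeds $M/3M$ in the group \eqref{eq:LH}. Let $m\in M$. The maps $K_2(F)\to H^2(F,\mu_3^{\otimes2})$ and $F^*\to H^1(F,\mu_3)$ are surjective. After subtracting an element of $K_2(F)\cdot\tilde t+F^*\cdot c_2(\g)$, we may therefore assume that $m$ reduces to $w\cdot t$, with $w\in H^3(F,\mu_3^{\otimes2})$. Since $m$ is an integral class,
\[
0=\beta(w\cdot t)=\beta w\cdot t-w\cdot\beta t .
\]
The injectivity of \eqref{eq:six} gives $w=0$. Thus $m\in3M$.
\end{proof}

\subsection{Cohomological invariants of the adjoint group}

We first recall the invariant $r$. For a split semisimple group with maximal torus $T$, Merkurjev \cite[Theorem 3.9]{Me} constructs a surjection from the group of normalized invariants of degree $3$ with coefficients in $\Q/\Z(2)$ onto the quotient of $S^2(\widehat T)^W$ by the second Chern classes of representations. It is compatible with pull-back to the simply connected cover. For $\widetilde G$ it is an isomorphism onto $\Z q/6\Z q$, and it sends the Rost invariant to $q$. For $G$ we have $3q\in S^2(\widehat T)^W$. So $G$ has a normalized invariant whose pull-back to $\widetilde G$ is three times the Rost invariant. We let $r$ be its $2$-primary component, which has the same pull-back.

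\begin{thm}\label{thm:main}
The map $(a,b)\mapsto a\cup t+b\cup r$ is an isomorphism
\[
K_2(F)/3\ \oplus\ F^*/F^{*2}\xrightarrow{\ \sim\ }\Inv^4(G,\Q/\Z(3))_{norm}.
\]
\end{thm}

\begin{proof}
Let $J$ be the $3$-primary part of the group on the right. By Lemmas \ref{lem:inv} and \ref{lem:kahn} and Theorem \ref{thm:chow}, the map $M\otimes\Z_{(3)}\to J$ is surjective. The class $c_2(\g)$ vanishes at the generic point of $BG$, and $a\cdot\tilde t$ is sent to $\pm a\cup t$. Proposition \ref{prop:etale} therefore gives $J=K_2(F)\cup t+3J$. Since $J$ is killed by a power of $3$, we conclude that $J=K_2(F)\cup t$.

Next we show that $K_2(F)/3\to J$ is injective. The group $\widetilde G$ contains $(\mathrm{SL}_3)^3/\mu_3$, and
\[
V=(V_1\otimes V_2^\vee)\oplus(V_2\otimes V_3^\vee)\oplus(V_3\otimes V_1^\vee),
\]
where the $V_i$ are the standard representations of the three factors. Under the homomorphism $g\mapsto(1,g,{}^tg^{-1})$, a central element $\zeta$ of $\mathrm{SL}_3$ acts on $V$ by $\zeta^{-1}$. We obtain a homomorphism $\mathrm{PGL}_3\to G$ under which $t$ pulls back to the Brauer class, up to sign. Put $F'=F(\mu_3)$. Over $F'(s_1,s_2)$ there is thus a $G$-torsor with Tits class $\pm(s_1)\cup(s_2)$. If $a\cup t=0$, then taking residues at $s_1$ and $s_2$ shows that $a$ vanishes in $H^2(F',\mu_3^{\otimes2})=K_2(F')/3$. As $[F':F]\le2$, it vanishes in $K_2(F)/3$.

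It remains to treat the part of order prime to $3$, which follows from known results. A normalized invariant of $G$ of order prime to $3$, of any degree, is determined by its restriction to the split group $F_4\subset\widetilde G$. Indeed, the Tits class of a $G$-torsor dies over an extension whose degree is a power of $3$, and there the torsor lifts to $\widetilde G$. The map $H^1(K,F_4\times\mu_3)\to H^1(K,\widetilde G)$ is surjective for all $K$ \cite[\S 3]{Ga01}, and a $\mu_3$-torsor splits over an extension of degree $1$ or $3$. So every $G$-torsor comes from $F_4$ over an extension of $3$-power degree, and the claim follows by corestriction.

Every $F_4$-torsor splits over an extension of degree dividing $6$. Hence the restriction of our invariant to $F_4$ is killed by $2$, and it takes its values in cohomology modulo $2$. The normalized invariants of $F_4$ modulo $2$ form a free $H^*(F,\Z/2)$-module on two invariants $f_3$ and $f_5$, of degrees $3$ and $5$ \cite[Part 1, Theorem 22.5]{GMS}. The invariant $f_3$ is three times the Rost invariant, so it is the restriction of $r$. It follows that $2r=0$, and that $b\mapsto b\cup r$ identifies $F^*/F^{*2}$ with the part of order prime to $3$.
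\end{proof}

\begin{cor}\label{cor:mod3}
Multiplication by $t$ is an isomorphism
\[
H^2(F,\mu_3^{\otimes-1})\xrightarrow{\ \sim\ }\Inv^4(G,\Z/3)_{norm}.
\]
If $F$ is algebraically closed, then $G$ has no nonzero invariant with values in $H^4(-,\Z/3)$ or in $H^4(-,\Q/\Z(3))$.
\end{cor}

\begin{proof}
Over $F'=F(\mu_3)$ we have $\Z/3\simeq\mu_3^{\otimes3}$, and the first assertion is the $3$-torsion part of Theorem \ref{thm:main}. The isomorphism is equivariant for $\mathrm{Gal}(F'/F)$, which has order prime to $3$. Taking fixed points gives the assertion over $F$. If $F$ is algebraically closed, then $K_2(F)/3$, $F^*/F^{*2}$ and the groups of constant invariants of degree $4$ all vanish.
\end{proof}

\section{Examples}

We now apply the main theorem to the question of Reichstein and Youssin and to the twisted forms of $G$.

\begin{exa*}
Let $F$ be algebraically closed, and let $E\simeq(\Z/3)^4$ be the subgroup of $G$ attached to the fine $(\Z/3)^4$-grading of $\g$ \cite{DV}.
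\end{exa*}

The centralizer of $E$ is finite, so $G$ has essential $3$-dimension at least $4$ by \cite{RY}. The group $E$ has a nonzero invariant of degree $4$, the product of the classes of four independent characters. By Corollary \ref{cor:mod3}, this invariant does not extend to $G$, and no invariant of degree $4$ accounts for the lower bound. This is in contrast with $\widetilde G$, which has Garibaldi's invariant of degree $4$ \cite[\S 11]{Ga09}.

Over any field of characteristic zero, $t$ vanishes on the torsors that lift to $\widetilde G$. Theorem \ref{thm:main} therefore shows that no nonzero normalized $3$-primary invariant of degree $4$ of $\widetilde G$ comes from $G$.

\begin{exa*}
Let $G'$ be any adjoint group of type $E_6$ over $F$, and let $t'$ be the boundary map attached to its simply connected cover.
\end{exa*}

\begin{prop}
Let $J'$ be the $3$-primary part of $\Inv^4(G',\Q/\Z(3))_{norm}$.
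\begin{enumerate}
\item If $G'$ is of inner type, then $a\mapsto a\cup t'$ is an isomorphism $K_2(F)/3\simeq J'$.
\item If $G'$ is of outer type, let $Z/F$ be the quadratic extension over which it becomes inner, and let $\sigma$ generate $\mathrm{Gal}(Z/F)$. Then
\[
J'\simeq\{a\in K_2(Z)/3\ :\ \sigma a=-a\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
In the first case, $G'$ is the twist of $G$ by a $G$-torsor $\xi$ over $F$. Twisting gives bijections $H^1(K,G')\simeq H^1(K,G)$, natural in $K$, under which $t'$ corresponds to $t-t(\xi)$. So $G$ and $G'$ have the same invariants modulo constants, and Theorem \ref{thm:main} applies.

In the second case, restriction and corestriction identify $J'$ with the $\sigma$-fixed part of the corresponding group over $Z$. By the first case, that group is $(K_2(Z)/3)\cup t'$. The center of the simply connected cover of $G'$ is the twist of $\mu_3$ by the quadratic character of $Z/F$. Hence $\sigma(a\cup t')=-\sigma(a)\cup t'$, which gives the result.
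\end{proof}

\end{document}
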